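\documentclass{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\title{The asymptotic disintegration of L\'evy height fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fragmentation at heights of a L\'evy tree of given mass just before its extinction. The surviving set has a scaling limit if and only if the branching mechanism is regularly varying at infinity with index $\alpha\in(1,2]$. For every mechanism satisfying the Hartman--Wintner condition, the last $t$ units of time are at total variation distance of exact order $t$ from an explicit Poissonian model. If the positions of the fragments are forgotten, the distance is much smaller: we find its leading term, of order $t^{\alpha/(\alpha-1)}$ in the stable case. For some other mechanisms the approximation fails completely. We also prove a law of the iterated logarithm.

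\medskip\noindent\textsc{R\'esum\'e.}
Nous caract\'erisons les arbres de L\'evy dont la fragmentation par les hauteurs admet une limite d'\'echelle \`a l'extinction. Nous obtenons aussi les vitesses optimales de convergence en variation totale et une loi du logarithme it\'er\'e.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Removing the part of a random tree that lies below a rising level produces a fragmentation. It was introduced by Bertoin \cite{ssf} for the Brownian tree, by Miermont \cite{Mi} for stable trees, and by Delmas \cite{De} for more general L\'evy trees, where it is no longer self-similar. The process reduces to dust when the level reaches the top of the tree, and we are concerned with the moments just before.

Uribe Bravo \cite[Theorem 2]{UB} showed that, for the normalized Brownian excursion, the rescaled set of surviving points converges to a sublevel set of a two-sided Bessel process of dimension three. His proof, inspired by a theorem of Jeulin, gives convergence in variation on bounded windows, with no rate. He also obtained an iterated logarithm law. Goldschmidt and Haas \cite{GH1} extended the convergence in law to stable trees, and found the almost sure behaviour of the last fragment on the logarithmic scale. In \cite{GH2} they treated self-similar fragmentations with a finite dislocation measure. Here we determine all the L\'evy trees for which such a limit theorem holds, and we find the speed of convergence in variation, on the whole line. To our knowledge, the rates are new even in the Brownian case.

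\subsection{The L\'evy height fragmentation}
We refer to \cite{DLG1,DLG2} for the following facts. Throughout, $\psi$ is a critical branching mechanism whose trees are compact:
\begin{equation}\label{psi}
\psi(\lambda)=b\lambda^2+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\Lambda(dx),\qquad \int^\infty\frac{d\lambda}{\psi(\lambda)}<\infty,
\end{equation}
with $b\ge0$ and $\int (x\wedge x^2)\Lambda(dx)<\infty$. Let $X$ be the L\'evy process with $\E e^{-\lambda X_s}=e^{s\psi(\lambda)}$, and let $H$ be its height process, which is continuous. Let $N$ be the measure of the excursions of $X$ above its infimum, and $P_x$ the law of $H$ stopped when $X$ hits $-x$. Under $P_x$, the excursions of $H$ form a Poisson measure with intensity $xN$.

Under $N$, the path $H$, extended by zero, has a length $\sigma$ and a maximum $\zeta$, which is attained at a unique point $S$. Put
\[
\mu=N(\sigma\in\cdot\,),\quad \Phi=\psi^{-1},\quad \varphi=\psi'\circ\Phi,\quad v(t)=N(\zeta>t),\quad \kappa(t)=\psi(v(t)).
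\]
Then $N(1-e^{-q\sigma})=\Phi(q)$ and $\int_{v(t)}^\infty d\lambda/\psi(\lambda)=t$, so that $\zeta$ has density $\kappa$. The state of the height fragmentation $t$ units of time before extinction, centered at $S$, is
\[
V_t=\{x\in(0,\sigma):H_x>\zeta-t\}-S.
\]
Let $M_t$ be its Lebesgue measure and $A_t$ the length of the \emph{last fragment}, the component containing $0$. Open subsets $V$ of $\R$ are said to converge when the functions $1\wedge\operatorname{dist}(\cdot,V^c)$ converge locally uniformly.

The tree of mass $r$ has law $N^r=N(\,\cdot\mid\sigma=r)$, defined for $\mu$-almost every $r$. Consider the Hartman--Wintner condition
\begin{equation}\tag{HW}\label{HW}
-\operatorname{Re}\psi(i\xi)/\log|\xi|\to\infty\qquad(|\xi|\to\infty).
\end{equation}
It holds whenever $\psi$ is regularly varying at infinity with index in $(1,2]$. Under \eqref{HW}, $\mu$ has a smooth positive density $f$, and we use the version of $N^r$ that is continuous in $r>0$; see Subsection \ref{length}. For $\psi(\lambda)=2\lambda^2$, $N^1$ is the law of the normalized Brownian excursion.

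\subsection{The tree seen from its top}
Define a measure on pairs of paths $e=(e^-,e^+)$ by
\[
\n=b\,(N\otimes\delta_0+\delta_0\otimes N)+\int\Lambda(dz)\int_0^z dx\,P_x\otimes P_{z-x}.
\]
Write $\sigma(e)$ for the sum of the two lengths and $\zeta(e)$ for the larger maximum. Under $\p$, let $\Pi$ be a Poisson measure of atoms $(y,e)$ with intensity $\one_{\zeta(e)<y}\,dy\,\n(de)$. We call $y>0$ the \emph{depth} of the atom, and $\Pi_h$ denotes the restriction of $\Pi$ to depths less than $h$. Concatenate the paths $y-e^+$ to the right of $0$, and the paths $y-e^-$ to the left, in order of increasing depth. This gives a continuous process $(Z_x)_{x\in\R}$.

The Williams decomposition of Abraham and Delmas (\cite[Theorem 3.3 and Lemma 3.1]{AD}; see also \cite{DW}) states that, under $N$ and given $\zeta=h$, the path $(\zeta-H_{S+x})_{-S\le x\le\sigma-S}$ is distributed as the part of $Z$ built from $\Pi_h$. Under $\p$ we set $V_t=\{Z<t\}$ and define $M_t$ and $A_t$ as before.

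For $\alpha\in(1,2]$, let $\beta=1-1/\alpha$ and let $Z^\alpha$ be the process $Z$ for $\psi_\alpha(\lambda)=(\lambda/(\alpha-1))^\alpha$, for which $\kappa(t)=t^{-1/\beta}$. Up to constants, it is the limit in \cite{UB} and \cite{GH1}.

\subsection{The results}
For a law $Q$ on excursions, let $d_Q(t)$ be the total variation distance, $\sup_B|Q(B)-\p(B)|$, between the laws of $(V_s)_{s\le t}$ under $Q$ and under $\p$. Define $d^\downarrow_Q(t)$ in the same way, with each $V_s$ replaced by the ranked lengths of its components. For $Q=N^r$ we write $d_r$ and $d_r^\downarrow$. Call $Q$ \emph{regular} if $d_Q(t)\to0$. All limits in $t$ are taken as $t\to0+$.

\begin{pro}\label{regular}
\textup{(i)} Every probability $Q\ll N$ is regular.

\textup{(ii)} If $\mu$ is absolutely continuous, $N^r$ is regular for $\mu$-almost every $r$.

\textup{(iii)} There is a mechanism \eqref{psi} such that, for $\mu$-almost every $r$, $d_r(t)=1$ for all $t>0$.
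\end{pro}

Under \eqref{HW}, every $N^r$ is regular by Theorem \ref{rates} below.

\begin{teo}\label{main}
Let $Q$ be regular. The following are equivalent, convergence being in law under $Q$.
\begin{enumerate}
\item[(a)] $\psi$ is regularly varying at infinity with some index $\alpha\in(1,2]$.
\item[(b)] For some $c(t)>0$, $V_t/c(t)$ converges to a random bounded open set containing $0$.
\item[(c)] For some $c(t)>0$, $A_t/c(t)$ converges to a finite variable that is not almost surely zero.
\end{enumerate}
In that case
\begin{equation}\label{limit}
\Big(\frac{\zeta-H_{S+x/\kappa(t)}}{t}\Big)_{x\in\R}\longrightarrow Z^\alpha
\end{equation}
for the locally uniform topology. Jointly with this, for any finite set of $s>0$, the sets $\kappa(t)V_{st}$ converge to $\{Z^\alpha<s\}$, and the ranked lengths of their components converge in $\ell^1$.

Statement \textup{(c)} holds with $M_t$ in place of $A_t$ if and only if $\psi$ is regularly varying with index $\alpha\in[1,2]$. If $\alpha=1$, then $\kappa(t)M_t$ converges to a standard exponential variable and $\kappa(t)A_t\to0$.
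\end{teo}

Thus (a) gives \eqref{limit} under every $N^r$. Conversely, suppose that (b) or (c) holds, with the same $c$, for a set $B$ of masses with $0<\mu(B)<\infty$. Taking $Q=N(\,\cdot\mid\sigma\in B)$ gives (a), with no assumption beyond \eqref{psi}.

Let $W$ be the scale function: it is continuous and increasing, with Laplace transform $1/\psi$. Put $m=(W*W)/W$. Let $L_t$ be the local time of $Z$ at level $t$; its definition and its joint law with $M_t$ are in Subsection \ref{laws}.

\begin{teo}\label{rates}
Assume \eqref{HW} and let $r>0$. There are constants $c,C>0$ such that
\begin{equation}\label{rate1}
ct\le d_r(t)\le Ct
\end{equation}
for all small $t$, whereas
\begin{equation}\label{rate2}
d^\downarrow_r(t)=\frac{|f'(r)|}{2f(r)}\,\E|M_t-m(L_t)|+O\big(\kappa(t)^{-2}\big)=O\big(\kappa(t)^{-1}\big)=O(t^2).
\end{equation}
If $\psi$ is regularly varying with index $\alpha\in(1,2]$, then $\kappa(t)\E|M_t-m(L_t)|\to K_\alpha>0$, where $K_\alpha$ is the value of $\E|M_1-m(L_1)|$ for $\psi_\alpha$.
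\end{teo}

For the stable tree of mass one with mechanism $\psi_\alpha$, this reads
\[
d_1^\downarrow(t)=\frac{\alpha+1}{2\alpha}K_\alpha t^{1/\beta}+O(t^{2/\beta}).
\]
For the normalized Brownian excursion, the error in \cite[Theorem 2]{UB} is of exact order $t$, while the error for the sizes is $\frac32K_2t^2+O(t^4)$. We do not identify an asymptotic constant in \eqref{rate1}.

\begin{teo}\label{lil}
Let $\psi$ be regularly varying with index $\alpha\in(1,2]$, let $Q$ be regular, and put $g(t)=\log|\log t|\big/\varphi^{-1}(t^{-1}\log|\log t|)$. Then, $Q$-almost surely,
\[
\liminf_{t\to0+}\frac{M_t}{g(t)}=\liminf_{t\to0+}\frac{A_t}{g(t)}=\beta(1-\beta)^{(1-\beta)/\beta}.
\]
\end{teo}

For $\psi(\lambda)=2\lambda^2$ and $Q=N^1$ this is \cite[Theorem 3]{UB}. Iterated logarithm laws near extinction for the population size of a branching process, which corresponds to $L_t$, are in \cite{KP,BP}.

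Section \ref{rep} contains the computations under $\p$. Proposition \ref{regular} and Theorem \ref{rates} are proved in Section \ref{cond}, and Theorems \ref{main} and \ref{lil} in Section \ref{ext}. The standard theorems on regular variation are taken from \cite{BGT}.

\section{The representation of the last fragment}\label{rep}

This section describes the fragments under $\p$ and relates them to the mass of the tree. As in \cite{GH1}, the starting point is the Williams decomposition. We realize $N$ on the product space carrying $\kappa(h)\,dh\otimes\p$, so that $\zeta=h$ and $\sigma$ is the total length of the atoms of $\Pi_h$.

We shall use the branching property \cite[Section 3.2, Corollary 3.2]{DLG2}. The time spent by $H$ below level $a$ is $\sigma_a=\int_0^a\ell^c\,dc$, where $\ell^c$ is the local time at level $c$. Given the path below $a$, which determines $\sigma_a$ and $\ell^a$, the excursions above $a$ form a Poisson measure with intensity $\ell^aN$. In particular $N(1-e^{-v(s)\ell^a})=v(s+a)$.

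For a functional $0\le G\le1$, the exponential formula gives
\begin{equation}\label{expo}
\n\Big(1-\prod G\Big)=\psi'\big(N(1-G)\big),
\end{equation}
the product being over the excursions of $e^-$ and $e^+$. Hence $\n(1-e^{-q\sigma})=\varphi(q)$ and
\[
\theta(y):=\n(\zeta>y)=\psi'(v(y))=-\kappa'(y)/\kappa(y),\qquad\theta(\infty)=0.
\]
We regard $\Pi$ as part of a Poisson measure with intensity $dy\,\n(de)$. The total length $T_y$ of the atoms of the latter up to depth $y$ is a subordinator with exponent $\varphi$.

\subsection{The law of the fragments}\label{laws}
Let $\Cr_t$ be the point measure of the excursions of $H$ above level $(\zeta-t)^+$, their positions being forgotten. Under $\p$, use the excursions of $t-Z$ above $0$. Set $L_t=\sum\ell^{y-t}(e)$, the sum being over the atoms of $\Pi$ with $y>t$.

\begin{lem}\label{crown}
Under $\p$, $L_t$ has density $\kappa(t)W(\ell)e^{-v(t)\ell}$. Given $L_t$, $\Cr_t$ consists of one excursion with law $N(\,\cdot\mid\zeta=t)$ and an independent Poisson measure with intensity $L_tN(\,\cdot\,;\zeta<t)$. If $q\geq 0$ and $w$ is defined by
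\begin{equation}\label{w}
\int_w^\infty\frac{dp}{p\,\varphi(q+p)}=t,
\end{equation}
then
\begin{equation}\label{laplace}
\E e^{-qA_t}=\frac{w}{\kappa(t)},\qquad \E e^{-\lambda L_t-qM_t}=\frac{w}{\psi(\lambda+\Phi(q+w))}.
\end{equation}
Moreover, $\E M_t=1/\kappa(t)$ and $\E M_t^2\le2/\kappa(t)^2$.
\end{lem}

The law of $L_t$ also arises for branching processes conditioned on their extinction time \cite{LRY}.

\begin{proof}
The atoms of $\Pi_t$ build the distinguished excursion. For an atom at depth $t+a$, apply the branching property at level $a$. The restriction $\zeta(e)<t+a$ weights $\n$ by $e^{-v(t)\ell^a}$ and replaces $N$ by $N(\,\cdot\,;\zeta<t)$ above that level. This gives the conditional law. Writing $\lambda+v(t)=v(s)$ and using \eqref{expo},
\[
-\log\E e^{-\lambda L_t}=\int_0^\infty\big(\theta(s+a)-\theta(t+a)\big)\,da=\int_s^t\theta(y)\,dy=\log\frac{\psi(\lambda+v(t))}{\kappa(t)},
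\]
which identifies the density.

Let $u(t)=N(1-e^{-q\sigma}\one_{\zeta<t})$ and $w(t)=\kappa(t)\E e^{-qA_t}$. By \eqref{expo},
\begin{equation}\label{Aexp}
-\log\E e^{-qA_t}=\int_0^t\big(\psi'(u(y))-\theta(y)\big)\,dy,
\end{equation}
so $w'=-\psi'(u)w$. The Williams decomposition gives $u(t)=\Phi(q)+\int_t^\infty w$. Hence $w'=(\psi(u))'$, and letting $t\to\infty$ shows that $\psi(u)=q+w$. Thus $w'=-\varphi(q+w)w$ with $w(0+)=\infty$, which is \eqref{w}. Next,
\[
\E(e^{-qM_t}\mid L_t)=\E(e^{-qA_t})\,e^{-(u(t)-v(t))L_t}
\]
gives \eqref{laplace}. Finally, $\E e^{-qM_t}=1/(1+q/w)\le1/(1+q/\kappa(t))$, and $w\to\kappa(t)$ as $q\to0$. This yields the two moment statements.
\end{proof}

Since $\lambda\psi'(\lambda)\le2\psi(\lambda)=O(\lambda^2)$, we have $\varphi(q)=O(\sqrt q)$ at infinity. Then \eqref{w} with $q=0$ gives $1/\kappa(t)=O(t^2)$.

Note also that $V_t$ has infinitely many components under $\p$, but only one on $\{\zeta\le t\}$. That event therefore always contributes a part singular with respect to $\p$.

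\subsection{The depth at which the fragments separate}
An atom $(y,e)$ contributes to $V_t$ exactly when $\zeta(e)>y-t$. For $t<y<h$, the probability that no atom with depth in $(y,h)$ contributes is
\begin{equation}\label{void}
\exp\Big(-\int_y^h\big(\theta(z-t)-\theta(z)\big)dz\Big)=\frac{\kappa(y)\,\kappa(h-t)}{\kappa(y-t)\,\kappa(h)}.
\end{equation}
So, under $\p$ and under $N(\,\cdot\,;\zeta>t)$, there is a deepest contributing atom. Its depth $Y_t$ exceeds $t$, and
\begin{equation}\label{Y}
\p(Y_t\le y)=\kappa(y)/\kappa(y-t),\qquad y>t.
\end{equation}
Let $\Pi^*$ consist of the atoms of depth at most $Y_t$, and let $A^*$ be their total length. The process $(V_s)_{s\le t}$ is a function of $\Pi^*$. By the Palm formula,
\begin{equation}\label{palm}
\E G(\Pi^*)=\int_t^\infty dy\,\frac{\kappa(y)}{\kappa(y-t)}\int\n(de)\,\one_{y-t<\zeta(e)<y}\,\E G(\Pi_y+\delta_{(y,e)}).
\end{equation}

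\begin{lem}\label{spine}
Let $\mu_s=\int_s^\infty\kappa(h)\,\p(A_h-A_s\in\cdot\,)\,dh$ for $s>0$. Then $\mu_s\ll\mu$ and, for $G\ge0$,
\begin{align}
N\big(G(\Pi_s,\sigma);\zeta>s\big)&=\E\int G(\Pi_s,A_s+x)\,\mu_s(dx),\label{sp1}\\
N\big(G(\Pi^*,\sigma);\zeta>t\big)&=\E\int G(\Pi^*,A^*+x)\,\mu_{Y_t-t}(dx).\label{sp2}
\end{align}
\end{lem}

\begin{proof}
The law of $A_h-A_s$ is that of $T_h-T_s$ conditioned on an event of positive probability. Also $\int_0^\infty\p(T_h\in dx)\,dh=x\mu(dx)$, because both sides have Laplace transform $1/\varphi=\Phi'$. Hence $\mu_s\ll\mu$.

Formula \eqref{sp1} follows from the independence of $\Pi_s$ and the deeper atoms.

For \eqref{sp2}, fix $\zeta=h$ and apply the Palm formula to the deepest contributing atom $(y,e)$. Given that no atom with depth in $(y,h)$ contributes, these atoms have intensity $\one_{\zeta(e)\le z-t}\,dz\,\n(de)$. Their total length is thus distributed as $A_{h-t}-A_{y-t}$. Multiply this law by \eqref{void} and integrate against $\kappa(h)\,dh$ over $h>y$. The result is $(\kappa(y)/\kappa(y-t))\,\mu_{y-t}$, and comparison with \eqref{palm} ends the proof.
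\end{proof}

\section{The effect of conditioning by the mass}\label{cond}

We first prove Proposition \ref{regular}. We then construct $N^r$ for every $r$ and prove \eqref{rate2}, which in turn is used to prove \eqref{rate1}.

\subsection{Convergence in variation and a counterexample}
\begin{proof}[Proof of Proposition \ref{regular}]
(i) and (ii). By Lemma \ref{spine}, in both cases $Q(\Pi_\delta\in\cdot\,;\zeta>\delta)$ has a density $D_\delta$ with respect to $\p(\Pi_\delta\in\cdot\,)$, for every rational $\delta>0$. For $\delta<\delta'$ we have $D_\delta\ge\E(D_{\delta'}\mid\Pi_\delta)$. By backward martingale convergence and Kolmogorov's zero-one law, the right side tends to $Q(\zeta>\delta')$ as $\delta\to0$. Hence $\E(1-D_\delta)^+\to0$. Now, for $t<\delta$,
\[
d_Q(t)\le\E(1-D_\delta)^++\p(Y_t\ge\delta)+Q(Y_t\ge\delta,\ \zeta>\delta).
\]
For fixed $\delta$ the last two terms vanish as $t\to0$, by \eqref{Y} and the uniqueness of $S$.

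(iii) We use a lacunary L\'evy measure, of the kind that Orey \cite{Or} used to produce singular infinitely divisible laws. Let $b=0$, $x_k=2^{-3^k}$ and $\Lambda=\sum_{k\ge1}x_k^{-4/3}\delta_{x_k}$. For $1/x_k\le\lambda\le1/x_{k+1}$,
\[
\psi(\lambda)\ge e^{-1}\lambda x_k^{-1/3}\ge e^{-1}\lambda^{10/9},
\]
so \eqref{psi} holds. Put $\omega_n=2\pi/x_n$, $\xi_n=\omega_n\sum_{k\le n}x_k^{-1/3}$ and $c=2\pi^2$. We have $\omega_nx_k\in2\pi\mathbb Z$ for $k\le n$, while $\omega_nx_{n+1}\to0$ and $\sum_{k>n}x_k^{2/3}\sim x_n^2$. Expanding the terms $k>n$ to second order gives
\[
\psi(\lambda+i\omega_n)-i\xi_n\to\psi(\lambda)-c
\]
locally uniformly on $\operatorname{Re}\lambda>0$.

Fix $q>0$. By Hurwitz's theorem there are $\lambda_n\to\Phi(q+c)$ with $\psi(\lambda_n+i\omega_n)=q+i\xi_n$. Optional stopping of $e^{-zX_s-s\psi(z)}$ at the passage times below zero shows that $\Phi(\psi(z))=z$ whenever $z$ and $\psi(z)$ have positive real parts. Therefore
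\[
\int e^{-(q+i\xi_n)x}x\,\mu(dx)=\Phi'(q+i\xi_n)=\frac1{\psi'(\lambda_n+i\omega_n)}\to\Phi'(q+c).
\]
With $\nu(dx)=xe^{-x}\mu(dx)$, it follows that $e^{-i\xi_nx}\to e^{-cx}$ weakly in $L^2(\nu)$. Hence $e^{-i\xi_n(x-y)}\to e^{-c(x+y)}$ weakly in $L^2(\nu\otimes\nu)$. Apply Mazur's lemma in the direct sum of these spaces and extract a subsequence. We get convex combinations $F_j$ of the functions $e^{-i\xi_nx}$ such that
\[
F_j(x)\to e^{-cx}\quad\mu\text{-a.e.},\qquad F_j(x-y)\to e^{-c(x+y)}\quad\mu\otimes\mu\text{-a.e.}
\]
The set $E=\{x\in\R:F_j(x)\to e^{-cx}\}$ contains $0$ and carries $\mu$, but $x-y\notin E$ for $\mu\otimes\mu$-almost every $(x,y)$.

By Lemma \ref{spine}, $\sigma-A_t\in E$ holds $N$-almost everywhere. On the other hand, $\mu=\int\kappa(t)\p(A_t\in\cdot\,)\,dt$. So, for $\mu(dr)\,dt$-almost every $(r,t)$, the event $\{r-A_t\in E\}$ has probability one under $N^r$ and zero under $\p$. Since $d_r$ is nondecreasing, (iii) follows.
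\end{proof}

\subsection{The excursion of given length}\label{length}
If $\psi$ is regularly varying with index in $(1,2]$, the monotone density theorem gives $\psi''(\xi)\asymp\psi(\xi)/\xi^2$. Karamata's Tauberian theorem gives $2b+\int_0^{1/\xi}x^2\Lambda(dx)\asymp\psi''(\xi)$. Since $1-\cos x\ge x^2/3$ on $[0,1]$, we get $-\operatorname{Re}\psi(i\xi)\ge c\psi(\xi)$ for large $\xi$, and \eqref{HW} holds.

Assume \eqref{HW} for the rest of this section. By Fourier inversion, $X_s$ has a density $p_s(x)$ that is smooth in $(s,x)$ and bounded for $s$ in compact subsets of $(0,\infty)$. By Kendall's identity \cite[Corollary VII.3]{Be}, the hitting time of $-x$ has density $j_x(s)=xp_s(-x)/s$. Dividing by $x$ and letting $x\to0$ gives $f(s)=p_s(0)/s$. As $X$ has unbounded variation, the support of $X_s$ is $\R$ \cite[Theorem 24.10]{Sa}. So $\{p_s>0\}$ is open and dense, and $p_{2s}(0)=\int p_s(x)p_s(-x)\,dx>0$.

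By the Markov property, the entrance law $\eta_s=N(X_s\in\cdot\,;s<\sigma)$ has Laplace transform
\begin{equation}\label{eta}
\hat\eta_s(\lambda)=N\big(e^{-\psi(\lambda)(\sigma-s)};\sigma>s\big)=\int_s^\infty e^{-(x-s)\psi(\lambda)}f(x)\,dx.
\end{equation}
Thus $\hat\eta_s(0)-\hat\eta_s(\lambda)\le\Phi(\psi(\lambda))=\lambda$, and so $N(X_s;s<\sigma)\le1$.

Define $N^r$ on the path up to time $s<r$ by the density $\one_{s<\sigma}\,j_{X_s}(r-s)/f(r)$ with respect to $N$. By dominated convergence, this density is continuous in $r$ in $L^1(N)$. By the Markov property, these measures are consistent probabilities for almost every $r$, hence for every $r$, and they disintegrate $N$. Under $N$, $H$ is invariant under time reversal \cite[Corollary 3.1.6]{DLG1}. This passes to almost every $N^r$ and, by continuity of the finite-dimensional laws, to every $N^r$. In particular $H_{r-}=0$. Under $N^r$ we take $S$ to be the first location of the maximum.

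\begin{lem}\label{cont}
For $t>0$, the law of $((V_s)_{s\le t},\Cr_t)$ under $N^r(\,\cdot\,;\zeta>t)$ is continuous in $r$ for the total variation norm.
\end{lem}

\begin{proof}
Fix $r$, $s<r$ and $\eps<t$. Outside the events $\{\sup_{x\ge s}H_x>\eps\}$ and $\{t<\max_{x\le s}H_x\le t+\eps\}$, the indicator of $\{\zeta>t\}$ and, on that set, the pair in question are fixed functions of $(H_x)_{x\le s}$. The law of this path is continuous in variation. Work under $N^{r'}$, and let $r'\to r$ and then $s\uparrow r$. The probability of the first event tends to $0$ by time reversal. That of the second tends to $N^r(t<\zeta\le t+\eps)$, which vanishes as $\eps\to0$.
\end{proof}

\subsection{The sizes of the fragments}
Write $W^{*k}$ for the convolution powers of $W$.

\begin{lem}\label{expansion}
The measure $\eta_s$ has a density $\eta(s,\ell)$. Given $0<s_0<s_1$, there is a function $R\ge0$ with $\int_0^\infty e^{-\lambda\ell}R(\ell)\,d\ell\le C\psi(\lambda)^{-3}$ for $\lambda\ge1$, such that
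\[
|\eta(s,\ell)-f(s)W(\ell)-f'(s)W^{*2}(\ell)|\le R(\ell)
\]
for every $s\in[s_0,s_1]$ and almost every $\ell>0$.
\end{lem}

\begin{proof}
Let $0\le\vartheta\le1$ be smooth, equal to $1$ near $0$ and to $0$ beyond $s_0/2$. Let $f_1=(1-\vartheta)f$, extended by zero to a smooth function on $\R$. Since $\lambda=\int(1-e^{-x\psi(\lambda)})\mu(dx)$, formula \eqref{eta} becomes
\[
\hat\eta_s(\lambda)=e^{s\psi(\lambda)}\Big[-\lambda+\int\big(1-\vartheta(x)e^{-x\psi(\lambda)}\big)\mu(dx)\Big]-\int_0^{s_1}f_1(s-x)e^{x\psi(\lambda)}dx.
\]
By analyticity and continuity, this extends to $\lambda=i\xi$. There the bracket is bounded by $C(1+\xi^2)|e^{-s_0\psi(i\xi)/2}|$. By \eqref{HW}, the first term and each of its $s$-derivatives are dominated by integrable functions of $\xi$. The last integral is the transform of $\int_0^{s_1}f_1(s-x)p_x(\ell)\,dx$. So the density exists, and
\[
|\partial_s^k\eta(s,\ell)|\le C_kU(\ell),\qquad U(\ell)=1+\int_0^{s_1}p_x(\ell)\,dx.
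\]
By \eqref{eta}, $\partial_s\hat\eta_s=\psi\hat\eta_s-f(s)$. Iterating,
\[
\hat\eta_s=\frac{f(s)}{\psi}+\frac{f'(s)}{\psi^2}+\frac{f''(s)+\partial_s^3\hat\eta_s}{\psi^3}.
\]
Invert the transforms and take $R=C(W^{*3}+W^{*3}*U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}, except for \eqref{rate1}]
We begin by computing the law of $\Cr_t$ under $N^r$. For $G\ge0$, the branching property, $d\sigma_a=\ell^ada$ and \eqref{eta} give
\[
\int_0^\infty N\big(\ell^aG(\sigma_a)e^{-\lambda\ell^a}\big)da=N\int_0^\sigma G(s)e^{-\psi(\lambda)(\sigma-s)}ds=\int_0^\infty G(s)\hat\eta_s(\lambda)\,ds.
\]
Hence $\int da\,N(\ell^a;\sigma_a\in ds,\ell^a\in d\ell)=\eta(s,\ell)\,ds\,d\ell$.

In a Poisson measure with intensity $\ell N$, the largest height has density $\ell\kappa(t)e^{-\ell v(t)}$. Given that it equals $t$, the measure has the conditional law described in Lemma \ref{crown}. The substitution $a=\zeta-t$ therefore yields
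\begin{align*}
\int_0^\infty N\big(G(t,\Cr_t,\sigma);\zeta>t\big)dt
&=\iiint\eta(s,\ell)\kappa(t)e^{-\ell v(t)}\,\E\big(G(t,\Cr_t,s+M_t)\mid L_t=\ell\big)\,ds\,d\ell\,dt\\
&=\iint\E\Big(G(t,\Cr_t,s+M_t)\frac{\eta(s,L_t)}{W(L_t)}\Big)ds\,dt.
\end{align*}
So, for almost every $(t,r)$, the law of $\Cr_t$ under $N^r(\,\cdot\,;\zeta>t)$ has density
\[
D=\one_{M_t<r}\,\frac{\eta(r-M_t,L_t)}{f(r)W(L_t)}
\]
with respect to its law under $\p$.

This density is a function of the ranked lengths. Indeed, $L_t$ is the almost sure limit of the number of lengths exceeding $\eps$ divided by $\mu(\eps,\infty)$ (compare \cite{De}). Also, $\Cr_t$ determines $\Cr_s$ for $s\le t$. Thus, if $d^{\Cr}_r(t)$ denotes the distance for $\Cr_t$,
\[
d_r^\downarrow(t)=d_r^{\Cr}(t)=\E(1-D)^+\quad\text{for almost every }(t,r).
\]

Keep $r$ in a compact subinterval of $(0,\infty)$, take $t$ with $v(t)\ge1$, and drop $t$ from the notation. Apply Lemma \ref{expansion} and Taylor's formula on $\{M\le r/2\}$, and use $1\le2M/r$ on the complement. For almost every $r$ we get, almost surely,
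\[
\Big|(1-D)^+-\Big(\frac{f'(r)}{f(r)}\big(M-m(L)\big)\Big)^+\Big|\le C\Big(M^2+M\,m(L)+\frac{R(L)}{W(L)}\Big).
\]
The density of $L$ gives
\[
\E\frac{R(L)}{W(L)}\le\frac C{\kappa^2},\qquad\E\,m(L)=\frac1\kappa,\qquad\E L=\frac\theta\kappa,\qquad\E\big(L\,m(L)\big)=\frac{2\theta}{\kappa^2}.
\]
Now $\E(M\mid L)$ is affine in $L$, with nonnegative coefficients and mean $1/\kappa$. It is thus at most $1/\kappa+L/\theta$, and $\E(M\,m(L))\le3/\kappa^2$. So the error above has mean $O(\kappa^{-2})$. As $M-m(L)$ is centered, its positive and negative parts both have mean $\frac12\E|M-m(L)|\le1/\kappa$. This proves \eqref{rate2}, for both $d^\downarrow_r$ and $d^{\Cr}_r$, at almost every $(t,r)$.

Lemma \ref{cont} extends the estimate to every $r$. The pair $(M_t,m(L_t))$ is continuous in law by \eqref{laplace}, and its means are continuous. Hence $\E|M_t-m(L_t)|$ is continuous in $t$. As both distances are nondecreasing in $t$, the estimate extends to every small $t$. In particular, uniformly for $r$ in compact sets,
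\begin{equation}\label{crownbound}
d_r^{\Cr}(t)\le C/\kappa(t),\qquad0<t\le1.
\end{equation}

Finally, let $\psi$ be regularly varying with index $\alpha\in(1,2]$. Karamata's theorem gives $t\kappa(t)\sim v(t)/(\alpha-1)$. The functions $v$ and $\kappa$ are regularly varying at $0$, with indices $-1/(\alpha-1)$ and $-1/\beta$. Dividing heights by $t$ and multiplying lengths by $\kappa(t)$ turns the mechanism into
\begin{equation}\label{scaled}
\psi^t(\lambda)=\psi(t\kappa(t)\lambda)/\kappa(t)\longrightarrow\psi_\alpha(\lambda).
\end{equation}
So $\kappa(t)(M_t,m(L_t))$ has the law of $(M_1,m(L_1))$ for $\psi^t$. By \eqref{w}, \eqref{laplace} and Potter's bounds, the law of $(M_1,L_1)$ for $\psi^t$ converges to that for $\psi_\alpha$. The scale functions are monotone and their transforms converge, so the functions $m$ converge locally uniformly on $(0,\infty)$. Both $M_1$ and $m(L_1)$ have mean one, also in the limit, so they are uniformly integrable. This gives the limit $K_\alpha$. It is positive because $M_1$ is not a function of $L_1$.
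\end{proof}

\subsection{The positions of the fragments}
\begin{proof}[Proof of \eqref{rate1}]
With positive $\p$-probability, the path built from $\Pi_1$ covers $[-r,r]$. This event is independent of $\{Y_t>1\}$, and $\p(Y_t>1)\sim\theta(1)t$ by \eqref{Y}. If both occur, $V_t$ is not contained in $[-r,r]$, which is impossible under $N^r$. This proves the lower bound.

Let $f_s$ be a jointly measurable density of $\mu_s$. By \eqref{sp1}, for almost every $x$ the law of $A_s$ under $N^x(\,\cdot\,;\zeta>s)$ has density $f_s(x-A_s)/f(x)$ with respect to its law under $\p$. Since $A_s$ is a function of $\Cr_s$, \eqref{crownbound} gives
\begin{equation}\label{fs}
\E\big(f(x)-f_s(x-A_s)\big)^+\le C/\kappa(s)
\end{equation}
for $s\le1$ and almost every $x$ in a given compact subset of $(0,\infty)$. By \eqref{sp2}, for almost every $r$,
\[
f(r)\,d_r(t)\le\E\big(f(r)-f_{Y_t-t}(r-A^*)\big)^+.
\]
Evaluate the right side by \eqref{palm}. There $A^*=A_{y-t}+B$, where $B=A_y-A_{y-t}+\sigma(e)$ is independent of $A_{y-t}$ and has mean at most $1/\kappa(y)+\sigma(e)$.

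Let $y\le1$. On $\{B\le r/2\}$ apply \eqref{fs} with $x=r-B$ and $s=y-t$, and elsewhere use the bound $f(r)$. Since $f$ is locally Lipschitz, the conditional expectation given $B$ is at most $C(B+1/\kappa(y))$, for almost every $r$. Therefore
\begin{align*}
d_r(t)&\le\p(Y_t>1)+C\int_t^1dy\int\n(de)\,\one_{y-t<\zeta(e)<y}\Big(\sigma(e)+\frac1{\kappa(y-t)}\Big)\\
&\le Ct+Ct\,\n\Big(\sigma+\frac1{\kappa(\zeta)};\zeta<1\Big).
\end{align*}
The last factor is finite. Indeed, $\n(\sigma;\zeta<1)\le\E A_2<\infty$, and $\n(\zeta\in dy)=\psi''(v(y))\kappa(y)\,dy$ with $\psi''(v(y))\le\psi''(v(1))$ for $y\le1$. The constants are locally uniform in $r$, so Lemma \ref{cont} extends the bound to every $r$.
\end{proof}

\section{Asymptotics at extinction}\label{ext}

We now prove Theorems \ref{main} and \ref{lil}. On $\{\zeta>\delta\}$, the path $(\zeta-H_{S+\cdot})\wedge\delta$ is a function of $(V_s)_{s\le\delta}$, and $d_Q(\delta)\to0$. It is therefore enough to prove both theorems under $\p$, with $Z$ in place of $\zeta-H_{S+\cdot}$.

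The length of the component of $0$ is continuous at bounded open sets containing $0$. Hence (b) implies (c).

\subsection{Regular variation is sufficient}
\begin{lem}\label{forest}
If \textup{(a)} holds, the law $P_x$ for the mechanism $\psi^t$ of \eqref{scaled} converges weakly to the law $P_x$ for $\psi_\alpha$.
\end{lem}

\begin{proof}
We use the following invariance principle \cite[Theorems 2.1.1 and 2.3.1, Corollary 2.5.1]{DLG1}. Let $\xi_p$ be critical offspring variables with generating functions $g_p$. Suppose that $p^{-1}$ times a sum of $p^3$ independent copies of $\xi_p-1$ converges in law to $X_1$, for a mechanism as in \eqref{psi}. Suppose also that $\liminf_p\big(g_p^{\circ\lfloor\delta p^2\rfloor}(0)\big)^p>0$ for all $\delta>0$. Then the height process of $\lfloor px\rfloor$ Galton--Watson trees, with time divided by $p^3$ and space by $p^2$, converges in law to $P_x$.

Take the standard approximation $g_{t,p}(s)=s+p^{-3}\psi^t(p(1-s))$. It is a critical generating function once $p\geq 1\vee\sup_{t\le1}(\psi^t)'(1)$. The rescaled sum has Laplace transform
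\[
\Big(1+p^{-3}e^{\lambda/p}\,\psi^t\big(p(1-e^{-\lambda/p})\big)\Big)^{p^3}.
\]
The numbers $w_k=p(1-g_{t,p}^{\circ k}(0))$ satisfy $w_{k+1}=w_k-\psi^t(w_k)/p^2$, so $\int_{w_k}^\infty d\lambda/\psi^t(\lambda)\ge k/p^2$. Thus $w_k\le v^t(k/p^2)$, where $v^t(\delta)=v(\delta t)/(t\kappa(t))$ is bounded in $t\le1$ for each $\delta>0$.

The principle therefore applies for fixed $t$, with limiting mechanism $\psi^t$, and along any sequence $t(p)\to0$, with limiting mechanism $\psi_\alpha$. Given $t_n\to0$, choose $p_n$ strictly increasing so that the discrete law for $(t_n,p_n)$ is within Prokhorov distance $1/n$ of $P_x$ for $\psi^{t_n}$. Setting $t(p)=t_n$ for $p_n\le p<p_{n+1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies the stated convergences, and hence \textup{(b)}]
The process $Z^{(t)}_x=Z_{x/\kappa(t)}/t$ is the process $Z$ for $\psi^t$. Under $P_x$, let $h$ be the maximum of $H$, and let $\tilde Z$ be $h-H$ centered at the location of this maximum. This location is almost surely unique. The lengths of the forests are tight, because $(\psi^t)^{-1}\to\psi_\alpha^{-1}$. So Lemma \ref{forest} gives the convergence in law of $(\tilde Z,h)$.

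Apply the Williams decomposition to the highest excursion. It couples $\tilde Z$ with a copy of $Z^{(t)}$ independent of $h$, so that they agree on each side until they reach $h$. They thus agree on $[-n,n]$ on the open event $\{\max_{[-n,n]}\tilde Z<h\}$. For $\psi_\alpha$, this event has probability tending to one as $x\to\infty$. The portmanteau theorem now gives $Z^{(t)}\to Z^\alpha$.

Fix $s>0$. On $\{Y_{st}<yt\}$ we have $V_{st}\subset[-A_{yt},A_{yt}]$. By \eqref{Y}, the probability of this event tends to $(1-s/y)^{1/\beta}$ for $y>s$. Also $\kappa(t)\E A_{yt}\le\kappa(t)/\kappa(yt)$ is bounded. So the diameters of the sets $\{Z^{(t)}<s\}$ are tight.

A continuous function has only countably many levels that are local maximum values or whose level set has positive measure. By self-similarity and Fubini's theorem, $s$ is almost surely not such a level for $Z^\alpha$. Pass to a Skorokhod representation along subsequences, with bounded diameters. Every compact subset of $\{Z^\alpha<s\}$ eventually lies in $\{Z^{(t)}<s\}$. Every point of $\{Z^\alpha\ge s\}$ is a limit of points where $Z^\alpha>s$. Hence the open sets converge, and so does each component. The total lengths converge by dominated convergence. Scheff\'e's lemma then gives the convergence in $\ell^1$.
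\end{proof}

\subsection{Regular variation is necessary}
Since $\Phi'=1/\varphi$ is monotone and $\varphi(q)=O(\sqrt q)$, the function $\varphi$ is regularly varying with index $\beta$ if and only if $\beta\in[0,1/2]$ and $\psi$ is regularly varying with index $1/(1-\beta)$. We shall study the limit points of $\varphi$ under scaling.

Let $\mathscr B$ be the set of Bernstein functions $\chi$ with $\chi(1)=1$, killing and drift being allowed. It is compact for locally uniform convergence on $(0,\infty)$. Put $\chi_k=\chi(k\,\cdot)/\chi(k)$, and let $\Omega\subset\mathscr B$ be the set of limit points of $\varphi_k$ as $k\to\infty$. This set is invariant under $\chi\mapsto\chi_k$ for every $k>0$. Regular variation with index $\beta$ means that $\Omega=\{p\mapsto p^\beta\}$.

For a nonzero Bernstein function $\chi$, define $I=I_\chi(k,q)\ge0$ by
\begin{equation}\label{I}
\int_{ke^{-I}}^k\frac{dp}{p\,\chi(q+p)}=\int_k^\infty\Big(\frac1{\chi(p)}-\frac1{\chi(p+q)}\Big)\frac{dp}p.
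\end{equation}
Subtracting \eqref{w} from its case $q=0$, we see that
\begin{equation}\label{AM}
\E e^{-qA_t}=e^{-I_\varphi(\kappa(t),q)},\qquad\E e^{-q\kappa(t)M_t}=\big(1+q\exp I_{\varphi_{\kappa(t)}}(1,q)\big)^{-1}.
\end{equation}
Here we used the scaling relation $I_\chi(kk',kq)=I_{\chi_k}(k',q)$. By concavity, the right integrand in \eqref{I} is at most $q/(\chi(k)p^2)$. Hence $I_\chi(k,q)$ is continuous in $\chi\in\mathscr B$. Differentiating \eqref{I} gives
\begin{equation}\label{ode}
-k\,\partial_kI=\frac{\chi(q+ke^{-I})}{\chi(k)}-1,
\end{equation}
\begin{equation}\label{mean}
a_\chi(k):=\partial_qI_\chi(k,0+)=\chi(k)\int_k^\infty\frac{\chi'(p)}{p\,\chi(p)^2}\,dp\le\frac1k\Big(1-\frac{\chi(k)}{\chi(\infty)}\Big).
\end{equation}

\begin{lem}\label{power}
If $\chi\in\mathscr B$ and $ka_\chi(k)=a$ for all $k>0$, then $a<1$ and $\chi(k)=k^{a/(1-a)}$.
\end{lem}

\begin{proof}
Differentiating $a/(k\chi(k))=\int_k^\infty\chi'(p)/(p\chi(p)^2)\,dp$ gives $(1-a)k\chi'(k)=a\chi(k)$.
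\end{proof}

\begin{proof}[Proof of the statements on $M_t$]
If $\varphi$ is regularly varying, \eqref{AM} shows that $\kappa(t)M_t$ converges in law. If its index is $0$, the limiting $I$ vanishes, which gives both assertions for $\alpha=1$.

The variables $\kappa(t)M_t$ have mean one and are bounded in $L^2$, so all their limit laws have mean one. Suppose that $M_t/c(t)$ has a finite limit that is not almost surely zero. Then these limit laws are all multiples of that one, and so they coincide. By \eqref{AM}, $I_\chi(1,\cdot)$ is the same for all $\chi\in\Omega$. Hence $ka_\chi(k)=a_{\chi_k}(1)$ depends neither on $k$ nor on $\chi\in\Omega$. By Lemma \ref{power}, $\Omega$ consists of a single power function.
\end{proof}

The last fragment is harder to handle, because it may be much smaller than $1/\kappa(t)$.

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
Write $I=I_\varphi$ and use $k=\kappa(t)$ as the variable. By \eqref{AM},
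\[
I(k,x/c(k))\to J(x)\qquad(k\to\infty),
\]
where $J$ is smooth, concave and strictly increasing on $(0,\infty)$, with $J(0+)=0$. Since $A_t>0$, the equation $I(k,1/c(k))=J(1)$ defines a continuous function asymptotic to the original $c$. We use it from now on. Concavity of $I$ in $q$ and \eqref{mean} give $kc(k)\le1/J(1)$.

\emph{Step 1: $\inf_{k\ge1}kc(k)>0$.} Otherwise there are $k_n\to\infty$ with
\[
k_nc(k_n)=\min_{1\le k\le k_n}kc(k)\to0.
\]
Put $q_n=1/c(k_n)$. Minimality gives $q_n\ge2/c(k_n/2)$, so
\begin{equation}\label{gap}
\liminf_n\big(I(k_n/2,q_n)-I(k_n,q_n)\big)\ge J(2)-J(1)>0.
\end{equation}
Since $k_n/q_n\to0$ and $J(0+)=0$, we have $I(k_n,k_n)\to0$. So every limit point $\chi$ of $\varphi_{k_n}$ has $I_\chi(1,1)=0$. By \eqref{I}, $\chi$ is constant on $[1,\infty)$, hence everywhere by analyticity. Thus $\varphi_{k_n}\to1$. For each $B>1$ it follows that, uniformly in $k\in[k_n/2,Bk_n]$,
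\[
\frac{\varphi(q_n+ke^{-I(k,q_n)})}{\varphi(k)}=(1+o(1))\rho_n,\qquad\rho_n=\frac{\varphi(q_n)}{\varphi(k_n)}\ge1.
\]
Integrating \eqref{ode} over $[k_n,Bk_n]$ gives $((1+o(1))\rho_n-1)\log B\le J(1)$. As $B$ is arbitrary, $\rho_n\to1$. Integrating \eqref{ode} over $[k_n/2,k_n]$ now contradicts \eqref{gap}.

\emph{Step 2: an equation for the limit points.} Let $\chi=\lim\varphi_{k_n}\in\Omega$. For $k>0$, let $\gamma(k)$ be a limit point of $k_nc(k_nk)$. By Step 1, $k\gamma(k)$ is bounded away from $0$ and $\infty$ on $(0,\infty)$. By scaling and continuity,
\[
I_\chi(k,q)=J(q\gamma(k)).
\]
Thus $a_\chi=J'(0+)\gamma$ with $0<J'(0+)<\infty$. In particular $\gamma$ is smooth and, by \eqref{mean}, $\chi$ is unbounded. Put $j(x)=xJ'(x)$ and $\epsilon(k)=-k\gamma'(k)/\gamma(k)$. Then \eqref{ode} reads
\[
\epsilon(k)\,j(q\gamma(k))+1=\chi\big(q+ke^{-J(q\gamma(k))}\big)/\chi(k).
\]
Letting $q\to\infty$ shows that $\epsilon(k)>0$ and $j(\infty)=J(\infty)=\infty$. So $\gamma$ is a decreasing bijection of $(0,\infty)$, and we take it as the variable. As $\chi'$ is bounded at infinity, for each $\gamma>0$,
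\begin{equation}\label{affine}
j(q\gamma)+B(\gamma)=C(\gamma)\chi(q)+o(1)\qquad(q\to\infty),
\end{equation}
where $B=1/\epsilon(k)$ and $C=1/(\epsilon(k)\chi(k))$ are continuous and positive.

\emph{Step 3: its solution.} Put $\tilde j=j+B(1)$, $a(\gamma)=C(\gamma)/C(1)$ and $\tilde B=B(1)-B$. By \eqref{affine},
\[
\tilde j(q\gamma)=a(\gamma)\tilde j(q)+\tilde B(\gamma)+o(1).
\]
Since $\tilde j\to\infty$, applying this twice gives
\[
a(\gamma\gamma')=a(\gamma)a(\gamma'),\qquad\tilde B(\gamma\gamma')=a(\gamma)\tilde B(\gamma')+\tilde B(\gamma).
\]
Hence $a(\gamma)=\gamma^\rho$ for some $\rho$. If $\rho\ne0$, symmetry in $\gamma$ and $\gamma'$ shows that $\tilde B$ is a multiple of $\gamma^\rho-1$. If $\rho=0$, it is a multiple of $\log\gamma$.

But $B=-d\log k/d\log\gamma$, and $\log(k\gamma)$ is bounded. So $\int_1^\gamma(B(x)-1)\,dx/x$ is bounded on $(0,\infty)$. In both cases this forces $B\equiv1$. Thus $ka_\chi(k)$ is a positive constant, and Lemma \ref{power} gives $\chi(k)=k^\beta$ with $\beta>0$. By \eqref{affine}, $\beta$ is the index of regular variation of $j$, so it is the same for all $\chi\in\Omega$. This proves (a) and completes the proof of Theorem \ref{main}.
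\end{proof}

\subsection{A law of the iterated logarithm}
\begin{proof}[Proof of Theorem \ref{lil}]
Let $c_\beta=\beta(1-\beta)^{(1-\beta)/\beta}$. The function $g$ is regularly varying at $0$ with index $1/\beta$. Since $A_t\le M_t$, we need a lower bound for $A$ and an upper bound for $M$.

The integrand in \eqref{Aexp} is nonnegative, and $u\ge\Phi(q)$. So, for $\eps\in(0,1)$,
\[
\p(A_t\le cg(t))\le\frac{\kappa(\eps t)}{\kappa(t)}\exp\big(cqg(t)-(1-\eps)t\varphi(q)\big).
\]
With $q=x\varphi^{-1}(t^{-1}\log|\log t|)$, the right side is $|\log t|^{cx-(1-\eps)x^\beta+o(1)}$. If $0<c<c_\beta$, then
\[
\sup_{x>0}(x^\beta-cx)=(1-\beta)(\beta/c)^{\beta/(1-\beta)}>1.
\]
For suitable $x$ and $\eps$, the bound is thus summable along $t=\rho^n$, for every $\rho\in(0,1)$. Apply the Borel--Cantelli lemma and the monotonicity of $A$, and let $\rho\uparrow1$. This gives $\liminf A_t/g(t)\ge c_\beta$.

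A subordinator whose exponent $\varphi$ is regularly varying with index $\beta\in(0,1)$ satisfies $\liminf_{y\to0}T_y/g(y)=c_\beta$ \cite[Theorem III.11]{Be}; this result is also used in \cite{UB}. Fix $c>c_\beta$ and $\eps>0$. The stopping times $\tau_n=\inf\{y\ge1/n:T_y<cg(y)\}$ tend to $0$, and $T_{\tau_n}\le cg(\tau_n)$. Put $t_n=\tau_n/(1+\eps)$. By the strong Markov property of the Poisson measure and \eqref{Y}, the conditional probability of $\{Y_{t_n}\le\tau_n\}$ given the atoms up to depth $\tau_n$ is
\[
\frac{\kappa(\tau_n)}{\kappa(\tau_n-t_n)}\to\Big(\frac\eps{1+\eps}\Big)^{1/\beta}>0.
\]
On this event, $M_{t_n}\le T_{\tau_n}\le cg((1+\eps)t_n)$. By Fatou's lemma, $\liminf M_t/g(t)\le c(1+\eps)^{1/\beta}$ with positive probability. Since $Y_t\to0$, this lower limit is determined by $\Pi_\delta$ for every $\delta>0$, so it is almost surely constant. Letting $c\downarrow c_\beta$ and $\eps\downarrow0$ ends the proof.
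\end{proof}

\end{document}
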